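\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Skolem's conjecture outside a sparse set]{Skolem's conjecture holds for almost all locally solvable exponential diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Skolem's conjecture predicts that an exponential diophantine equation without solutions already has none modulo some integer. Fix the bases and let the coefficients run up to $X$. We prove that the coefficient vectors of all counterexamples lie in at most $(\log X)^{C\log\log\log X}$ subspaces of codimension two. Hence the conjecture is true for $100\%$ of the equations which are solvable modulo every integer, and for all but $(\log X)^{C\log\log\log X}$ primitive equations with three terms. The result extends to systems of bounded degree, in groups of any rank, over every number field. Over the rationals we show that, with equally few exceptions, the equation is equivalent to a single congruence. The proofs use the recently established zero-free half-plane for Dedekind zeta functions and the Poisson--Dirichlet law for shifted primes.
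\end{abstract}

\maketitle

\section{Introduction}

Fix non-zero integers $b_{ij}$ $(1\le i\le k,\ 1\le j\le\ell)$. For integers $a_1,\dots,a_k,c$ we study the equation
\begin{equation}
\label{eq1}
\sum_{i=1}^k a_i\, b_{i1}^{\alpha_{i1}}\cdots b_{i\ell}^{\alpha_{i\ell}}=c
\end{equation}
in non-negative integers $\alpha_{ij}$. We call it \emph{locally solvable} if it has a solution modulo every positive integer.

Skolem \cite{sk} suggested that congruences always detect the unsolvability of such equations. For exponents in $\Z$, and for systems, the prediction reads as follows.

\vskip.2truecm

\noindent
{\bf Conjecture.} Let $O_S$ be a ring of $S$-integers in a number field, and let $\Gamma$ be a group of $n$-tuples of units of $O_S$. If a system of polynomial equations over $O_S$ has a solution in $\Gamma$ modulo every non-zero ideal, then it has a solution in $\Gamma$.

\vskip.2truecm

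\noindent
Harari and Voloch \cite{hv} proposed a stronger form for rational curves, in which every compatible family of solutions of the congruences comes from a true solution. Bert\'ok and Hajdu \cite{bh} proposed the variant for \eqref{eq1}, and based on it a method of solution which works very well in practice; see also Dimitrov and Howe \cite{dh}.

The known cases are few. Schinzel \cite{sch1} settled $k=1$, and Bartolome, Bilu and Luca \cite{bbl} treated power sums whose bases generate a group of rank one. Certain three-term equations with special coefficients, such as $x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm1$ with unknown exponents, are covered by \cite{ht,bht,hlt}. Bacik \cite{ba} has a result on pairs of recurrences under the $p$-adic Schanuel conjecture. Effective forms of Vojta's inequality have very recently been used to bound the solutions of exponential equations (see \cite{kr} and the works discussed there), but those bounds do not concern congruences.

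For general equations, Bert\'ok and Hajdu \cite{bh} proved that the values of $c$ violating the principle have density zero. Their proof shows that for almost all $c$ the equation is not even locally solvable. It leaves open the possibility that most of the equations which pass every congruence test have no solution.

In this paper we rule that out, in a strong quantitative form. For example, take $k=2$. There are $\gg X^2$ coprime triples $(a_1,a_2,c)$ of size at most $X$ for which \eqref{eq1} is solvable. We prove that at most
$$
(\log X)^{C\log\log\log X}
$$
such triples give an equation which is locally solvable but not solvable. For any $k$, the proportion of counterexamples among the locally solvable equations is at most $X^{-1+o(1)}$. We also prove the strong form of the Conjecture over $\Q$ with equally few exceptions, and deduce that the method of \cite{bh} almost always succeeds on solvable equations. We do not prove the Conjecture for every equation.

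The idea is to treat all equations of a given height at once. We sort their local solutions into few residue classes. The equations belonging to one class either share a curve, or cut out finitely many points. In the second case a new modulus, adapted to these points, splits the class into pieces whose equations span smaller vector spaces. For the strong form we show, in addition, that a local solution cannot be extremely close to a true one: modulo too many primes their quotient would have small order.

Several ingredients are borrowed. Moduli with a small Carmichael function come from Adleman, Pomerance and Rumely \cite{apr} and Erd\H{o}s, Pomerance and Schmutz \cite{eps}; they were applied to \eqref{eq1} in \cite{ahl,bh}. The use of Kummer theory to exclude finitely many points goes back to Schinzel \cite{sch1,sch2}; compare Stoll \cite{st}. Primes with smooth group orders also underlie Poonen's heuristic \cite{po}. Finally, we quote two analytic theorems from preprints of 2026, stated in Section 4 as Theorems A and B. Theorems \ref{thm1} and \ref{thm5} depend only on Theorem A, while Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} depend on both.

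\section{New results}

Let $K$ be a number field with ring of integers $O_K$. Let $S$ be a finite set of places containing the infinite ones, and let $U$ be the group of $S$-units. Fix positive integers $n$ and $D$, and put $G=U\times\dots\times U$ with $n$ factors. We write $|\p|$ for the norm of a prime ideal, and $h$ for the absolute logarithmic height. The height of a vector is the largest height of a coordinate.

By a \emph{system of height at most $X$} we mean a set $\F\subset O_K[x_1,\dots,x_n]$ of polynomials of degree at most $D$, such that all conjugates of all coefficients have absolute value at most $X$. Let $V(\F)$ be its zero set in $(\overline\Q^*)^n$. A \emph{curve} is an irreducible closed curve in $(\overline\Q^*)^n$. We say that $\F$ \emph{avoids} a set $\E$ of curves if $V(\F)$ contains no member of $\E$. Throughout the paper
$$
R=R(X)=(\log X)^{\log\log\log X}.
$$

Our first theorem says that a very short list of curves accounts for all counterexamples. It also provides one modulus which works for all the other systems.

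\begin{theorem}
\label{thm1}
There is a constant $C=C(K,S,n,D)$ with the following property. Let $\Gamma$ be a subgroup of $G$, let $X$ be sufficiently large, and let $\mathfrak m$ be the product of the prime ideals $\p\notin S$ with $|\p|\le R^C$. Then there is a set $\E$ of at most $R^C$ curves such that every system of height at most $X$ which avoids $\E$, and has a solution in $\Gamma$ modulo $\mathfrak m$, has a solution in $\Gamma$.
\end{theorem}

In particular, among all curves defined by systems of height at most $X$, at most $R^C$ violate the Conjecture.

\vskip.2truecm

\noindent
{\bf Remark.} The bound cannot be lowered much without settling the three-term case completely. Suppose that $\Gamma$ has rank $r$, and that one equation $a_1x_1+a_2x_2=c$ with $a_1a_2c\ne0$ is a counterexample. Then so is $a_1\gamma_1x_1+a_2\gamma_2x_2=c$ for every $(\gamma_1,\gamma_2)\in\Gamma$. This gives $\gg(\log X)^r$ exceptional lines of height at most $X$.

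\vskip.2truecm

Let $\widehat G$ be the profinite completion of $G$. For every $\p\notin S$, reduction modulo $\p$ extends continuously to $\widehat G$. Our second theorem gives the strong form of the Conjecture.

\begin{theorem}
\label{thm2}
Let $K=\Q$. There is a constant $C=C(S,n,D)$ such that for all large $X$ there is a set $\E$ of at most $R^C$ curves with the following property. Let $\F$ be a system of height at most $X$ which avoids $\E$. If $u\in\widehat G$ solves $\F$ modulo every prime $p\notin S$, then $u$ lies in $G$, is a solution of $\F$, and satisfies $h(u)\le C\log X$.
\end{theorem}

\section{Applications to the solution of exponential diophantine equations by congruences}

The method of Bert\'ok and Hajdu \cite{bh} starts from a search for small solutions of \eqref{eq1}. One then looks for a modulus showing that some exponent cannot be larger than in the solutions found, and iterates. Thus the method needs more than a Hasse principle for the given equation: congruences must also exclude further solutions of a solvable equation. The next theorem shows that they almost always do. Its exceptional set depends only on the primes dividing the bases.

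\begin{theorem}
\label{thm3}
Let $k\ge2$, and let $S$ be a finite set of primes. There is a constant $C=C(k,S)$ such that for all large $X$ there are at most $R^C$ subspaces of $\Q^{k+1}$, each of dimension at most $k-1$, with the following property. If $(a_1,\dots,a_k,c)\in\Z^{k+1}\cap[-X,X]^{k+1}$ lies in none of them, then there is a modulus $m$ such that
$$
a_1x_1+\dots+a_kx_k\equiv c\pmod m\quad\Longleftrightarrow\quad a_1x_1+\dots+a_kx_k=c
$$
for all non-zero integers $x_1,\dots,x_k$ composed of primes from $S$.
\end{theorem}

\noindent
{\bf Remark.} The dimension $k-1$ is best possible. Let $a_1=-a_2\ne0$, $a_3+\dots+a_k=c$ and $q\in S$. Then $(q^j,q^{j+j!},1,\dots,1)$ never solves the equation, but it solves the congruence modulo any given $m$ once $j$ is large.

\vskip.2truecm

Let $N_{\rm loc}(X)$ and $N_{\rm sol}(X)$ count the integer vectors $(a_1,\dots,a_k,c)$ in $[-X,X]^{k+1}$ for which \eqref{eq1} is locally solvable and solvable, respectively.

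\begin{theorem}
\label{thm4}
Let $k\ge2$, and fix the bases $b_{ij}$. There is a constant $C$ such that for all large $X$ we have
$$
1\le\frac{N_{\rm loc}(X)}{N_{\rm sol}(X)}\le1+\frac{R^C}{X}.
$$
If $k=2$, then \eqref{eq1} is locally solvable but not solvable for at most $R^C$ coprime triples $(a_1,a_2,c)\in[-X,X]^3$.
\end{theorem}

Our last result concerns the Conjecture for linear recurrences. There is no restriction on the order or on the characteristic roots, apart from their being simple.

\begin{theorem}
\label{thm5}
Let $P\in\Z[t]$ be monic and squarefree of degree $d\ge2$, with $P(0)\ne0$. Consider the sequences $(y_j)_{j\in\Z}$ satisfying the recurrence with characteristic polynomial $P$, with $y_0,\dots,y_{d-1}\in\Z\cap[-X,X]$. At least $X^{d-1}$ of them have a zero term. For large $X$, at most $X^{d-2}R^C$ of them have a zero term modulo every integer coprime to $P(0)$ but no zero term. Here $C=C(P)$.
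\end{theorem}

\section{Proofs}

We begin with the two analytic theorems. The first was proved by Cureton and Thorner \cite{ct} with $\beta_0=31/32$, and by Liu \cite{liu} with $\beta_0<7/8$, building on \cite{oa1}.

\begin{thmA}
There is an absolute constant $\beta_0<1$ such that no Dedekind zeta function has a zero with real part greater than $\beta_0$.
\end{thmA}

By the explicit formula of Lagarias and Odlyzko \cite{lo} (see also \cite[Theorem 1.1]{fsw}), it follows that there is an absolute constant $\beta\in(1/2,1)$ for which
\begin{equation}
\label{pit}
\pi_E(x)=\Li(x)+O\bigl(x^\beta\log(3|\Delta_E|)\bigr)\qquad(x\ge2),
\end{equation}
with an absolute implied constant. Here $E$ is any number field, $\Delta_E$ is its discriminant, and $\pi_E(x)$ counts its prime ideals of norm at most $x$.

The second theorem is due to OpenAI \cite{oa2}.

\begin{thmB}
Choose a prime $p$ uniformly from $[3,x]$, and let $p_1\ge p_2\ge\cdots$ be the prime factors of $p-1$, listed with multiplicity. As $x\to\infty$, the finite joint distributions of the numbers $\log p_i/\log(p-1)$ converge to those of the Poisson--Dirichlet law with parameter one.
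\end{thmB}

We shall only use that the first $g$ components of this law have joint density
\begin{equation}
\label{pd}
\frac1{y_1\cdots y_g}\quad\text{on the set}\quad y_1>\dots>y_g>1-(y_1+\dots+y_g)>0.
\end{equation}
This is the case of Billingsley's formula \cite{bi} in which the Dickman factor equals $1$.

From now on $X$ is large and $T=\log X$, so that $\log R=\log T\log\log T$. Implied constants depend only on $K,S,n,D$, unless we say otherwise. For $u,v$ in $\widehat G$ or in $\widehat U$ we write $u\sim_m v$ if $u/v$ is an $m$-th power. There are at most $m^{O(1)}$ classes for this relation. The class of $u$ has a representative $u_{(m)}$ in $G$, respectively $U$, of height $O(m)$. Clearly, for $\p\notin S$,
\begin{equation}
\label{fermat}
u\sim_m v\ \text{ and }\ |\p|-1\mid m\quad\Longrightarrow\quad u\equiv v\pmod\p.
\end{equation}
We also recall that in a fixed finitely generated group of algebraic numbers, an element of height $O(T)$ has exponents $O(T)$ with respect to fixed generators. We write $\mu(E)$ for the group of roots of unity in $E$, and $\mu_q$ for the group of $q$-th roots of unity.

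For the proof of Theorem \ref{thm1} we need six lemmas.

\begin{lemma}
\label{lem1}
Let $E$ be a number field of degree $O(1)$, and let $\eta\in E^*$. Let $q\ge2$ and $M\mid q$, and put $E'=E(\mu_q,\eta^{1/M})$.
\begin{enumerate}
\item Consider the prime ideals of $E$ whose norm is a prime $p\le x$ with $p\equiv1\pmod q$, and modulo which $\eta$ is a non-zero $M$-th power. Their number is
$$
\frac{\Li(x)}{[E':E]}+O\bigl(x^\beta(\log|\Delta_E|+\log q+h(\eta))\bigr).
$$
\item Let $\omega=\#\mu(E)$. If $\eta\notin\mu(E)E^{*m}$ and $m\,\omega\,g!\mid M$, then $[E':E(\mu_q)]>g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $E'/E$ is Galois of degree at most $q^2$. It is unramified outside the $O(\log q+h(\eta))$ primes which divide $q$ or at which $\eta$ is not a unit. The usual discriminant bound \cite[\S1]{se} gives
$$
\log(3|\Delta_{E'}|)\ll[E':E]\bigl(\log|\Delta_E|+\log q+h(\eta)\bigr).
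$$
Apart from the primes just mentioned, the ideals to be counted are those of prime norm which split completely in $E'$. At most $[E':\Q]\sqrt x$ prime ideals of $E'$ have composite norm at most $x$. So (1) follows on dividing \eqref{pit} for $E'$ by $[E':E]$.

Let $t=[E':E(\mu_q)]$. By Kummer theory, $\eta^t$ is an $M$-th power in $E(\mu_q)$. Schinzel's theorem on abelian binomials \cite[Theorem 2]{sch2} says that if $x^M-a$ has abelian Galois group over $E$, then $a^\omega\in E^{*M}$. Hence $\eta^{t\omega}\in E^{*M}$. If $t\le g$, then $mt\omega\mid M$, and so $\eta\in\mu(E)E^{*m}$. This proves (2).
\end{proof}

The next lemma is the pigeonhole argument of \cite{apr}, applied to a subset of the primes.

\begin{lemma}
\label{lem2}
Let $A\ge1$, $A=O(1)$. Let $\mathcal Q$ be a set of primes such that
$$
\#\{p\in\mathcal Q:\ p\le x,\ p\equiv1\!\!\pmod d\}\ge\frac{x}{dT^A\log x}
$$
whenever $d\ge1$ and $x\ge(dT)^A$. Then there is a positive integer $N\le R^{O(1)}$ such that $p-1\mid N$ for at least $T^2$ primes $p\in\mathcal Q$.
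\end{lemma}

\begin{proof}
Let $s$ be the least integer with $2^s\ge T^{A+3}$. Let $\Lambda$ be the product of the first $s$ primes, and put $Y=(\Lambda T)^A$. Then $\log(\Lambda Y)\ll\log T\log\log T$. For each $d\mid\Lambda$, the hypothesis with $x=dY$ gives at least $Y/T^{A+1}$ positive integers $j\le Y$ with $jd+1\in\mathcal Q$. Hence for some $j\le Y$ there are at least $2^s/T^{A+1}\ge T^2$ divisors $d$ of $\Lambda$ with $jd+1\in\mathcal Q$. Take $N=j\Lambda$.
\end{proof}

\begin{lemma}
\label{lem3}
Let $E\supseteq K$ have degree $O(1)$, let $\theta\in E^*$ have height $O(T)$, and let $u\in\widehat U$. Suppose that $u_{(m)}/\theta\in\mu(E)E^{*m}$ for all $m\le T^3$. Then there is a $\gamma\in U$ with $h(\gamma)=h(\theta)$ such that $u\sim_m\gamma$ for all $m\le T^2$.
\end{lemma}

\begin{proof}
Let $Q$ be the least common multiple of the positive integers up to $T^3$. The image of $u_{(Q)}/\theta$ in $E^*/\mu(E)$ is an $m$-th power for each such integer $m$, hence a $Q$-th power. So
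$$
\theta=\zeta\gamma,\qquad\gamma=u_{(Q)}\xi^Q,\qquad\zeta\in\mu(E),\quad\xi\in E^*.
$$
Here $h(\gamma)=h(\theta)$ and $h(\xi)\le(h(\theta)+h(u_{(Q)}))/Q=O(1)$. By Northcott's theorem, $\xi$ lies in a finite set which is independent of $X$, $E$, $\theta$ and $u$. Let $\Xi$ be the group generated by this set and $U$.

Write $\Xi/U$ as the product of a free abelian group and a finite group of exponent $e=O(1)$. The free coordinates of $\gamma$ are $O(T)$, and they are $Q$ times those of $\xi$. So they vanish, and $\xi^e\in U$. For $m\le T^2$ we have $me\mid Q$. Therefore $\gamma\in U$ and $\gamma\sim_m u_{(Q)}\sim_m u$.
\end{proof}

\begin{lemma}
\label{lem4}
Let $\F$ be a system of height at most $X$ for which $V(\F)$ is finite. Then there are $f_1,\dots,f_n\in O_K[t]$, of degree $O(1)$, with $f_i(0)\ne0$ and with coefficients of height $O(T)$, having the following property. Let $\F'$ be any system of height at most $X$ with the same $K$-linear span as $\F$. Then for all but $O(T)$ prime ideals $\p$, every zero $x$ of $\F'$ in $((O_K/\p)^*)^n$ satisfies $f_i(x_i)=0$ for $i=1,\dots,n$.
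\end{lemma}

\begin{proof}
Choose a basis $F_1,\dots,F_s\in\F$ of the span, and put $F_0=x_0x_1\cdots x_n-1$. Then $s=O(1)$. By B\'ezout's inequality, $F_0,\dots,F_s$ have $O(1)$ common zeros. So a non-zero polynomial in $K[x_i]$ of degree $O(1)$ vanishes at all of them. The effective Nullstellensatz \cite{ko} now gives an identity
$$
f_i(x_i)=A_0F_0+\dots+A_sF_s,\qquad f_i\ne0,
$$
in which all degrees are $O(1)$.

This identity is a homogeneous linear system of bounded size in the coefficients of $f_i$ and of the $A_j$. By Cramer's rule, its solution space has a basis with entries in $O_K$ of height $O(T)$. Take a basis vector with $f_i\ne0$, and remove from $f_i$ the largest power of the variable dividing it.

Again by Cramer's rule, there is a non-zero $\Delta\in O_K$ of height $O(T)$ such that $\Delta F_1,\dots,\Delta F_s$ are $O_K$-linear combinations of members of $\F'$. The assertion holds for every $\p\nmid\Delta$.
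\end{proof}

The following dichotomy supplies the moduli for our argument.

\begin{lemma}
\label{lem5}
There are constants $C_1,C_2\ge1$, depending only on $K,S,n,D$, with the following property. Let $f$ be any of the polynomials provided by Lemma \ref{lem4}, and let $u\in\widehat U$. Then at least one of the following holds.
\begin{enumerate}
\item There is a $\gamma\in U$ with $h(\gamma)\le C_1T$ such that $u\sim_m\gamma$ for all $m\le T^2$.
\item There is a positive integer $N\le R^{C_2}-1$ such that $f(u)\not\equiv0\pmod\p$ for at least $T^2$ prime ideals $\p\notin S$ with $|\p|-1\mid N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_e$ be the roots of $f$, and put $E=K(\theta_1,\dots,\theta_e)$. Choose $C_1$ so that always $h(\theta_j)\le C_1T$. The field $E$ has degree $O(1)$, and $\log|\Delta_E|=O(T)$.

Suppose that (1) fails. By Lemma \ref{lem3}, for each $j$ there is an $m_j\le T^3$ with $u_{(m_j)}/\theta_j\notin\mu(E)E^{*m_j}$. Put
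$$
M=\#\mu(E)\cdot(2e+1)!\cdot m_1\cdots m_e,\qquad\eta_j=u_{(M)}/\theta_j.
$$
Then $M\le T^{O(1)}$, $h(\eta_j)\ll M+T$ and $\eta_j\notin\mu(E)E^{*m_j}$.

Call a prime ideal $\mathfrak P$ of $E$ \emph{good} if it does not lie above $S$, its norm is a rational prime, the $\theta_j$ and the leading coefficient of $f$ are units at $\mathfrak P$, and no $\eta_j$ is an $M$-th power modulo $\mathfrak P$. Apply Lemma \ref{lem1} with $q=dM$, first to $\eta=1$, and then to each $\eta_j$ with $g=2e+1$. Since $e/(2e+1)<1/2$, the number of good ideals of norm $p\le x$ with $p\equiv1\pmod{dM}$ is at least
$$
\frac{\Li(x)}{2dM}-O\bigl(x^\beta(\log d+M+T)\bigr).
$$
Each $p$ is the norm of $O(1)$ ideals. Hence the set $\mathcal Q$ of norms of good ideals satisfies the hypothesis of Lemma \ref{lem2}, for some $A=O(1)$.

If $\mathfrak P$ is good, then $u\not\equiv\theta_j\pmod{\mathfrak P}$ for every $j$, since otherwise $\eta_j$ would be an $M$-th power modulo $\mathfrak P$. So $f(u)\not\equiv0$ modulo the prime $\p$ of $K$ below $\mathfrak P$, and $\p$ has the same norm as $\mathfrak P$. Thus Lemma \ref{lem2} gives (2).
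\end{proof}

We now come to the main counting argument.

\begin{lemma}
\label{lem6}
There is a set $\E_0$ of at most $R^{O(1)}$ curves with the following property. Let $\F$ be a system of height at most $X$ which avoids $\E_0$. Suppose that $u\in\widehat G$ solves $\F$ modulo every $\p\notin S$ with $|\p|\le R^{C_2}$. Then $\F$ has a solution $\gamma\in G$ such that
\begin{equation}
\label{near}
h(\gamma)\le C_1T\qquad\text{and}\qquad u\sim_m\gamma\ \text{ for all }m\le T^2.
\end{equation}
\end{lemma}

\begin{proof}
Call $u\in\widehat G$ \emph{remote} if no $\gamma\in G$ satisfies \eqref{near}. Then alternative (1) of Lemma \ref{lem5} fails for some coordinate of $u$. Let $\Omega$ be the set of pairs $(\F,u)$ in which $\F$ is a system of height at most $X$, and $u$ is remote and solves $\F$ modulo every $\p\notin S$ with $|\p|\le R^{C_2}$. For $\Omega'\subseteq\Omega$, let $\F(\Omega')$ be the union of the systems occurring in $\Omega'$. This is again a system of height at most $X$. Let $\dim\Omega'$ be the dimension of its $K$-linear span.

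We claim that if $V(\F(\Omega'))$ is finite, then $\Omega'$ is a union of at most $R^{O(1)}$ subsets $\Omega''$ with $\dim\Omega''<\dim\Omega'$.

Indeed, let $f_1,\dots,f_n$ be given by Lemma \ref{lem4} for $\F(\Omega')$. For every pair $(\F,u)\in\Omega'$, Lemma \ref{lem5} provides an index $i$ and an integer $N\le R^{C_2}-1$ such that $f_i(u_i)\not\equiv0\pmod\p$ for at least $T^2$ primes $\p\notin S$ with $|\p|-1\mid N$. Sort the pairs according to $N$ and the class of $u$ under $\sim_N$. This divides $\Omega'$ into at most $R^{O(1)}$ subsets.

Let $\Omega''$ be one of them, and fix $(\F,u)\in\Omega''$. By \eqref{fermat}, for every $(\F',u')\in\Omega''$ we have $u'\equiv u$ modulo each $\p\notin S$ with $|\p|-1\mid N$. So $u$ solves the whole system $\F(\Omega'')$ modulo all these primes. Yet $f_i(u_i)\not\equiv0$ modulo at least $T^2$ of them. By Lemma \ref{lem4}, $\F(\Omega'')$ cannot have the same span as $\F(\Omega')$. This proves the claim.

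Starting from $\Omega$, apply the claim as long as possible. The dimension can drop at most $\binom{n+D}{n}$ times. Hence $\Omega$ is a union of at most $R^{O(1)}$ subsets $\Omega'$ for which $V(\F(\Omega'))$ is infinite. Choose a curve in each of these zero sets, and let $\E_0$ consist of the chosen curves. If $(\F,u)\in\Omega'$, then $V(\F)\supseteq V(\F(\Omega'))$, so $\F$ does not avoid $\E_0$.

Consequently, if $\F$ and $u$ are as in the lemma, some $\gamma\in G$ satisfies \eqref{near}. Let $F\in\F$. By \eqref{fermat}, $F(\gamma)$ is divisible by every $\p\notin S$ with $|\p|\le T^2$. The sum of $\log|\p|$ over these primes is $\gg T^2$, while $h(F(\gamma))=O(T)$. Hence $F(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\E=\E_0$, and $C\ge C_2$ large enough. Let $u\in\Gamma$ solve $\F$ modulo $\mathfrak m$, and let $\gamma$ be the solution given by Lemma \ref{lem6}. The image of $\gamma$ in the finitely generated group $G/\Gamma$ is an $m$-th power for every $m\le T^2$. Its free coordinates are $O_\Gamma(T)$, so they vanish for large $X$. Taking for $m$ the exponent of the torsion subgroup, we see that the image is trivial. Thus $\gamma\in\Gamma$.
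\end{proof}

We turn to Theorem \ref{thm2}, so let $K=\Q$. For $w\in\widehat G$ and $p\notin S$, let $\ord_p(w)$ be the order of the reduction of $w$ in $(\mathbb F_p^*)^n$. Call a prime power $d$ \emph{active} if $w$ is not a $d$-th power in $\widehat G$. If $w\ne1$, the least active prime power is called the \emph{level} of $w$. Observe that
\begin{equation}
\label{order}
\text{if $p-1=vv'$ and $v'$ has no active divisor, then $\ord_p(w)\mid v$,}
\end{equation}
because $w$ is then a $v'$-th power.

\begin{lemma}
\label{lem7}
Let $A$ and $c_0$ be positive integers. Let $w\in\widehat G$, $w\ne1$, have level $L$, where $L$ is sufficiently large in terms of $A,c_0,S,n$. Then there is a $Y\ge L$ such that more than $Y^A$ primes $p\notin S$ satisfy
$$
c_0<\ord_p(w)\le Y.
$$
\end{lemma}

\begin{proof}
In this proof constants may also depend on $A$ and $c_0$, and $o(1)$ refers to $L\to\infty$, uniformly in $w$. As $w$ is a square, its coordinates are products of primes from $S$ with exponents in $\widehat\Z$. A prime power is active exactly when it fails to divide one of these exponents.

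We use two classical sieve bounds \cite{hr,mv}:
\begin{gather}
\label{bt}
\pi(x;m,1)\le\frac{2x}{\varphi(m)\log(x/m)}\qquad(x>m),\\
\label{twin}
\#\{q\le y:\ q\text{ and }mq+1\text{ are prime}\}\ll\frac{m}{\varphi(m)}\,\frac{y}{(\log y)^2}\qquad(y\ge2),
\end{gather}
the latter with an absolute constant. Let $\delta\le1/4$ be a small positive absolute constant, specified below. Fix an integer $\kappa\ge\max\{A+2,\,3/\delta,\,3/(1-\beta)\}$. We distinguish two cases according to the size of
$$
\Sigma=\sum_{\substack{q\le L^\kappa\\ q\text{ an active prime}}}\frac1q.
$$

\vskip.2truecm

\noindent
{\it Case 1: $\Sigma\le\delta/80$.} Put
$$
P=L^\kappa,\qquad M=48\,c_0!\,L,\qquad Z=\frac{P}{\varphi(M)\log P}.
$$
By Lemma \ref{lem1}, there are $(1+o(1))Z$ primes $p\le P$ with $p\equiv1\pmod M$. We discard some of them.

Some coordinate $w_i$ has an exponent not divisible by $L$. Let $\eta=(w_i^{c_0!})_{(M)}$. Then $h(\eta)\ll L$ and $\eta\notin\pm\Q^{*m}$ for $m=c_0!L$. If $\ord_p(w)\le c_0$, then $\eta$ is an $M$-th power modulo $p$. By Lemma \ref{lem1} with $g=4$, this happens for at most $(1/4+o(1))Z$ of our primes. We discard these.

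Next we discard the primes for which $(p-1)/M$ has an active divisor $d$. Suppose first that $d$ is a prime exceeding $P^{1-\delta}$. Then $p=Mjd+1$ with $Mj\le P^\delta$. By \eqref{twin}, the number of such $p$ is
$$
\ll\sum_{j\le P^\delta}\frac{P}{\varphi(M)\varphi(j)(\log P)^2}\ll(\delta+o(1))Z,
$$
with absolute constants. We fix $\delta$ so that this number is at most $Z/10$.

The proper prime powers exceeding $y$ have reciprocal sum $O(y^{-1/2})$. So those exceeding $P^{1-\delta}$ account for $O(P^{5/8}/M)=o(Z)$ primes. Finally, let $d\le P^{1-\delta}$. Since $M\le P^{\delta/2}$, \eqref{bt} gives $\pi(P;Md,1)\le8Z/(\delta d)$. Every active $d$ is at least $L$, so these $d$ account for at most
$$
\frac{8Z}{\delta}\bigl(\Sigma+O(L^{-1/2})\bigr)\le\Bigl(\frac1{10}+o(1)\Bigr)Z
$$
primes.

More than $Z/2$ primes remain. By \eqref{order} they satisfy $c_0<\ord_p(w)\le M$. As $\kappa\ge A+2$, we have $Z/2>M^A$, and we take $Y=M$.

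\vskip.2truecm

\noindent
{\it Case 2: $\Sigma>\delta/80$.} Put $\vartheta=\delta/(160\log\kappa)$ and $a=A\kappa$. Fix an integer $s>2/(1-\beta)$ with
\begin{equation}
\label{choice}
48\,as\,(1-\vartheta)^s<\frac12,
\end{equation}
and put $t=2as$ and $\varepsilon=1/(8(s+t))$. Divide $(1,\kappa]$ into intervals of length $\varepsilon$. For large $L$, the active primes in $(L,L^\kappa]$ have reciprocal sum at least $\vartheta\log\kappa$. Hence one of the intervals, $(b,b+\varepsilon]$ say, satisfies
\begin{equation}
\label{dense}
\sum_{\substack{L^b<q\le L^{b+\varepsilon}\\ q\text{ an active prime}}}\frac1q\ge\vartheta\sigma,\qquad\text{where }\ \sigma=\log\frac{b+\varepsilon}{b}.
\end{equation}
There are only $O(1)$ possibilities for $b$. Put
$$
\tau=\log(1+2\varepsilon),\qquad\nu=sb+as+\tfrac14,\qquad P=L^\nu.
$$
Note that $(a+1)s<\nu\le3as$.

Let $\mathcal M$ be the set of products $m=q_1\cdots q_sr_1\cdots r_t$ of distinct primes with
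$$
L^b<q_i\le L^{b+\varepsilon},\qquad L^{1/2}<r_j\le L^{1/2+\varepsilon}.
$$
For $m\in\mathcal M$ we have $L^{1/8}\le P/m<L^{1/4}$. So if $p\le P$ and $m\mid p-1$, then $m$ is the product of the $s+t$ largest prime factors of $p-1$. For all but $o(\pi(P))$ primes $p\le P$ we have $\log(p-1)=(1+o(1))\log P$. Therefore Theorem B and \eqref{pd} give
\begin{equation}
\label{all}
\sum_{m\in\mathcal M}\pi(P;m,1)=(1+o(1))\,\frac{\sigma^s\tau^t}{s!\,t!}\,\pi(P).
\end{equation}
On the other hand, \eqref{bt} gives $\pi(P;m,1)\le16\nu P/(\varphi(m)\log P)$ for $m\in\mathcal M$. By \eqref{dense} and Mertens' theorem, those $m$ for which no $q_i$ is active contribute to \eqref{all} at most
$$
(1+o(1))\,16\nu(1-\vartheta)^s\,\frac{\sigma^s\tau^t}{s!\,t!}\,\pi(P).
$$
In view of \eqref{choice}, there are thus $\gg\pi(P)$ primes $p\le P$ such that $m\mid p-1$ for some $m\in\mathcal M$ with an active $q_i$.

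For such a prime, every prime power dividing $(p-1)/(q_1\cdots q_s)$ is less than $L$. By \eqref{order},
$$
\ord_p(w)\mid q_1\cdots q_s\le L^{s\kappa}=:Y.
$$
In particular, either $\ord_p(w)>L>c_0$ or $w\equiv1\pmod p$. It remains to show that the second alternative is rare.

Let $q\in(L,L^\kappa]$ be an active prime. For some coordinate $w_i$, the number $\eta=(w_i)_{(q)}$ is not a $q$-th power in $\Q$, so $\Q(\mu_q,\eta^{1/q})$ has degree $q(q-1)$. If $w\equiv1\pmod p$, then $\eta$ is a $q$-th power modulo $p$. By Lemma \ref{lem1}, the number of $p\le P$ with $w\equiv1\pmod p$ and $q\mid p-1$ for some such $q$ is
$$
\ll\sum_{L<q\le L^\kappa}\Bigl(\frac{\pi(P)}{q^2}+P^\beta q\Bigr)\ll\frac{\pi(P)}{L}+P^\beta L^{2\kappa}=o(\pi(P)),
$$
because $\nu(1-\beta)>2a\ge2\kappa$. So $\gg\pi(P)$ primes satisfy $c_0<\ord_p(w)\le Y$. Since $Y^A=L^{as}\le P/L^s$, the lemma follows.
\end{proof}

We also need the following well-known consequence of a theorem of Mann \cite{ma}.

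\begin{lemma}
\label{lem8}
There are a finite set $\mathcal T$ of curves and an integer $c_0$, depending only on $n$ and $D$, with the following property. If a set of polynomials in $\Q[x_1,\dots,x_n]$ of degree at most $D$ vanishes at a torsion point $\zeta\in(\overline\Q^*)^n$ of order greater than $c_0$, then it vanishes on a member of $\mathcal T$.
\end{lemma}

\begin{proof}
Let $e$ be the product of the primes up to $\binom{n+D}{n}$. By Mann's theorem, in a minimal vanishing rational linear combination of at most $\binom{n+D}{n}$ roots of unity, the quotient of any two of these roots has order dividing $e$. Call two exponent vectors $\lambda,\lambda'$ of degree at most $D$ equivalent if $\zeta^{e(\lambda-\lambda')}=1$. Then in each of our polynomials, the part supported on any one equivalence class vanishes at $\zeta$.

Let $H$ be the subgroup of $(\overline\Q^*)^n$ defined by $x^{\lambda-\lambda'}=1$ for all equivalent pairs. The polynomials vanish on $\zeta H$, and $\zeta^e\in H$. Only finitely many groups $H$ can occur, and each has only finitely many cosets $\zeta H$ with $\zeta^e\in H$. If $H$ is finite, then the order of $\zeta$ is bounded. For $\mathcal T$ we choose one curve in each of the infinite cosets.
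\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\E$ consist of the curves in $\E_0$ and of the translates $\gamma\mathcal C$ with $\mathcal C\in\mathcal T$, $\gamma\in G$ and $h(\gamma)\le C_1T$. There are $T^{O(1)}$ such translates, so $\#\E\le R^{O(1)}$.

Let $\F$ and $u$ be as in the theorem, and let $\gamma$ be the solution given by Lemma \ref{lem6}. We have to show that $u=\gamma$. Suppose that $w=u/\gamma\ne1$. By \eqref{near}, $w$ has level $L>T^2$.

Let $\zeta$ be a torsion point of order $g>c_0$, with $c_0$ as in Lemma \ref{lem8}. Since $\F$ avoids $\E$, that lemma, applied to the polynomials $F(\gamma x)$, gives an $F\in\F$ with $F(\gamma\zeta)\ne0$. This number lies in $\Q(\mu_g)$ and has height $O(T)$. So it is divisible by a prime ideal above $p$ for only $O(gT)$ primes $p$.

Now suppose that $p\notin S$ and $\ord_p(w)=g>c_0$. Then $g\mid p-1$. Modulo a prime ideal of $\Q(\mu_g)$ above $p$, the point $w$ is congruent to a point $\zeta\in\mu_g^n$ of order $g$. Modulo this ideal we have $F(\gamma\zeta)\equiv F(u)\equiv0$ for every $F\in\F$. There are at most $g^n$ choices for $\zeta$. Hence for every $Y\ge L$, the number of primes with $c_0<\ord_p(w)\le Y$ is
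$$
\ll\sum_{g\le Y}g^{n+1}T\le Y^{n+2}T<Y^{n+5/2}.
$$
For large $X$ this contradicts Lemma \ref{lem7} with $A=n+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Add the infinite place to $S$, and apply Theorem \ref{thm2} with $n=k$ and $D=1$. Put $F=a_1x_1+\dots+a_kx_k-c$. Vanishing at two distinct points imposes two independent linear conditions on $(a_1,\dots,a_k,c)$. So the rational vectors for which $F$ vanishes on a given curve of $\E$ form a subspace of dimension at most $k-1$. These are our subspaces. Assume that $F$ belongs to none of them. By Theorem \ref{thm2}, $F$ has only finitely many zeros in $G$.

Suppose that no modulus has the required property. Then for every $j$ there is an $x^{(j)}\in G\cap\Z^k$ such that $F(x^{(j)})$ is a non-zero multiple of $j!$. This sequence is unbounded. After passing to a subsequence, there are a prime $q\in S$ and a non-empty set $I$ of indices such that the valuation $v_q(x_i^{(j)})$ tends to infinity for $i\in I$, and is constant for $i\notin I$. By compactness we may also assume that $x^{(j)}$ converges in $\widehat G$. The limit is a zero of $F$ modulo every $p\notin S$. By Theorem \ref{thm2} it is a zero $\gamma\in G$ of $F$.

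Let $i\notin I$. For every $N$, the quotient $x_i^{(j)}/\gamma_i$ is an $N$-th power in $U$ when $j$ is large. Its $q$-adic valuation is constant, hence zero. So the quotient is eventually the $N$-th power of a $q$-adic unit, for every $N$, and therefore tends to $1$ in $\Q_q$. Taking the $q$-adic limit of $F(x^{(j)})$, we obtain
$$
\sum_{i\notin I}a_i\gamma_i=c,\qquad\text{and hence}\qquad\sum_{i\in I}a_i\gamma_i=0.
$$
Multiplying the $\gamma_i$ with $i\in I$ by a common power of $q$ now gives infinitely many zeros of $F$ in $G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Apply Theorem \ref{thm3} to the set of primes dividing the $b_{ij}$. Outside the exceptional subspaces, local solvability implies solvability. Each of these subspaces contains at most $(2X+1)^{k-1}$ integer points of the box. Thus
$$
0\le N_{\rm loc}(X)-N_{\rm sol}(X)\le X^{k-1}R^{O(1)}.
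$$
If $c=a_1+\dots+a_k$, then \eqref{eq1} has the solution with all exponents zero. So $N_{\rm sol}(X)\gg X^k$, and the first assertion follows. For $k=2$, each subspace contains at most two coprime triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
The sequences with $y_0=0$ give the lower bound. Let $\lambda_1,\dots,\lambda_d$ be the roots of $P$, let $\Delta$ be its discriminant, and put $K=\Q(\lambda_1,\dots,\lambda_d)$. Let $S$ consist of the infinite places and the primes dividing $P(0)$. We can write
$$
\Delta y_j=c_1\lambda_1^j+\dots+c_d\lambda_d^j,
$$
where the $c_i\in O_K$ have conjugates of size $O(X)$. The vector $(c_1,\dots,c_d)$ is obtained from the initial values by a fixed invertible linear map.

Apply Theorem \ref{thm1}, with a constant multiple of $X$ in place of $X$, to the polynomial $c_1+c_2x_1+\dots+c_dx_{d-1}$ and the group generated by $(\lambda_2/\lambda_1,\dots,\lambda_d/\lambda_1)$. The norm of $\mathfrak m$ is coprime to $P(0)$. So if the sequence has a zero modulo every integer coprime to $P(0)$ but no zero term, then the polynomial vanishes on a curve of $\E$. For each curve, this confines the initial values to a subspace of dimension at most $d-2$. Such a subspace contains at most $(2X+1)^{d-2}$ integer points of the box, and the theorem follows.
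\end{proof}

\end{document}
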